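\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LG}{\mathcal{LG}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\ptr}{ptr}

\title{Fusion categories and dualities in Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

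\begin{document}

\begin{abstract}
We ask which finite symmetries, invertible or not, can be realised by matrix factorisation defects of an isolated singularity. We prove that a fusion category of defects deforms without obstruction along every bulk perturbation that commutes with it. From this we deduce that $\Rep(G)$ is a category of defects of a cusp singularity in three variables for every finite group $G$ with two generators, hence for every finite simple group. We then classify the groups that occur in Kramers-Wannier dualities between Landau-Ginzburg models. They are precisely the groups $H\times H\times\Z_N$ with $H$ abelian and $N$ dividing $6$. For quasi-homogeneous potentials they are precisely the abelian groups annihilated by $6$.
\end{abstract}

\maketitle

\section{Introduction}

The finite symmetries of a two-dimensional field theory are described by fusion categories of defect lines. In Landau-Ginzburg models defects are matrix factorisations \cite{BR}. Carqueville and Murfet \cite{CM} showed that they form a bicategory $\LG$ with adjoints, and asked which structures of rational conformal field theory can be found in it. Since then the defects of the $N=2$ minimal models \cite{DRCR} and the generalised orbifolds between simple singularities \cite{CR,CRCR} have been located in $\LG$. These results start from a given potential. In this paper we start from a symmetry and ask whether \textsl{any} potential has it.

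Throughout, a potential is a complex power series with an isolated critical point at the origin, so our models have a single vacuum. A fusion category $\cC$ \textsl{embeds} into $\LG(W,W)$ if there is a linear monoidal functor $\cC\to\LG(W,W)$ sending the simple objects to indecomposable defects which are pairwise non-isomorphic, even up to shift. Our first result provides a large supply of such embeddings.

\begin{theorem}\label{thm:rep}
Let $G$ be a finite group generated by two elements, and let $n\geq4$ be a multiple of its exponent. Then $\Rep(G)$ embeds into $\LG(W,W)$ for a potential
\begin{equation}\label{eq:cusp}
W=xyz+x^n+y^n+z^n+(\text{terms of degree}>n)\,.
\end{equation}
\end{theorem}

This applies to all symmetric groups and all finite simple groups. It is suggested by mirror symmetry. Cusp singularities are mirror to spheres with three orbifold points \cite{Se,Ef,CHL}, and on the mirror one can tensor with local systems. Our proof is algebraic and does not use Fukaya categories. We write down the defects explicitly for the non-isolated singularity $xyz$ and then deform them.

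The second step rests on a general result, Theorem~\ref{thm:deform}: a bulk perturbation which commutes with a fusion category of defects can be corrected at higher order so that the entire category survives. Corrections are necessary in general. Ambrosino, Gaberdiel and Nakayama \cite{AGN} found a second-order obstruction for $x^d+tx^{d-2}$, and showed that it is removed by passing to a Chebyshev polynomial.

Our main classification result concerns \textsl{duality defects} \cite{FFRS}. For a finite abelian group $A$ with character group $\hA$, these are defects $D\colon W\to W'$ with
\[
D^\dagger\otimes D\cong\bigoplus_{g\in A}U_g\,,\qquad D\otimes{}^\dagger D\cong\bigoplus_{\chi\in\hA}U'_\chi
\]
for invertible $U_g$ and $U'_\chi$; see Definition~\ref{def:duality}. One arises whenever an orbifold of $W$ by $A$, with any discrete torsion, is again an unorbifolded model $W'$. The McKay correspondence gives examples for $\Z_2$ and $\Z_3$, see \cite{CR,BTW,Io}.

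\begin{theorem}\label{thm:main}
Let $A$ be a finite abelian group.
\begin{enumerate}
\item There is a duality defect for $A$ between two potentials if and only if $A\cong H\times H\times\Z_N$ for some abelian group $H$ and some $N\in\{1,2,3,6\}$.
\item There is one between two quasi-homogeneous potentials if and only if $6A=0$.
\end{enumerate}
\end{theorem}

There is no restriction on the number of variables, and the $U_g$ are not assumed to come from coordinate changes. It follows that a Tambara-Yamagami category \cite{TY} based on $\Z_N$ embeds into no Landau-Ginzburg model when $N\nmid6$, although such categories occur in rational conformal field theory for all $N$.

The obstruction comes from the algebra of fields on $D$. It contains the Jacobian algebras of both $W$ and $W'$, and we show that each charged variable of $W$ is a twist field of $W'$. Twist fields satisfy many quadratic relations, whereas a Jacobian algebra has only one relation for each variable.

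We do not obtain a classification of all fusion categories of defects. In particular we do not know whether Theorem~\ref{thm:rep} extends to all finite groups, nor which $\Rep(G)$ occur for quasi-homogeneous potentials.

\medskip

Section~\ref{sec:background} fixes conventions. Section~\ref{sec:deform} contains the deformation theorem, which is applied to cusps in Section~\ref{sec:cusp}. Sections~\ref{sec:invertible} and~\ref{sec:twisted} describe invertible defects and their twisted sectors, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:duality}.

\section{Background}\label{sec:background}

We work over $k=\mathbb{C}$. Abelian groups and their character groups are written additively, while characters take values in $k^\times$.

\subsection{Bicategory of Landau-Ginzburg models}\label{subsec:LG}

A \textsl{potential} is an element $W\in(x)^2\subset k[\![x_1,\dots,x_n]\!]$ whose Jacobian algebra $J_W=k[\![x]\!]/(\partial W)$ is finite-dimensional. A \textsl{defect} $W\to W'$ is a finite-rank matrix factorisation of $W'(x')-W(x)$. Defects form a homotopy category $\LG(W,W')$ and are composed by the completed tensor product. This is the power series version of the bicategory in \cite{CM}; see \cite{Dy} for the comparison with polynomials. We write $\Hom^*$ for homotopy classes of both parities.

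The unit $\Delta=\Delta_W$ is the exterior algebra on $\theta_1,\dots,\theta_n$ with differential
\[
\sum_i(x_i'-x_i)\,\theta_i^*+\sum_i\partial_{[i]}W\,\theta_i\,,
\]
where the $\partial_{[i]}$ are difference quotients. For a coordinate change $\varphi$ preserving $W$, substituting $\varphi(x)$ for $x$ gives an invertible defect $\Delta_\varphi$. We use the following facts.

\begin{itemize}
\item $\LG(W,W')$ is a Krull-Schmidt category and $\End^*(\Delta_W)=J_W$ is even \cite{Dy}. By Serre duality \cite{Mu}, $\End^*(X)$ is a finite-dimensional Frobenius algebra for every defect $X$.
\item Every defect $X$ has a left adjoint ${}^\dagger X$ and a right adjoint $X^\dagger$ \cite{CM}.
\item $\LG(W,W')$ is the homotopy category of $\Z_2$-graded dg functors between the dg categories of matrix factorisations of $W$ and $W'$, compatibly with composition \cite[Section~6]{Dy}.
\item The external tensor product of defects is compatible with composition \cite{CMM}. For a nondegenerate quadratic form $Q$ in new variables, the external product with $\Delta_Q$ is a monoidal equivalence $\LG(W,W)\to\LG(W+Q,W+Q)$, by Kn\"orrer periodicity.
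\end{itemize}

By the last point and the splitting lemma, we may assume $W\in(x)^3$ in any statement about the monoidal category $\LG(W,W)$.

\subsection{Duality defects}

An \textsl{action} of a finite group on $W$ is a monoidal functor $g\mapsto U_g$ to $\LG(W,W)$. The choice of tensorators $U_g\otimes U_h\cong U_{gh}$ includes a choice of discrete torsion \cite{BCP}. The action is \textsl{faithful} if $U_g$ is isomorphic to $\Delta$ or $\Delta[1]$ only for the neutral element.

\begin{definition}\label{def:duality}
A \textsl{duality defect} for a finite abelian group $A$ is a defect $D\colon W\to W'$ together with a faithful action $U$ of $A$ on $W$, an action $U'$ of $\hA$ on $W'$, and isomorphisms
\[
r_g\colon D\otimes U_g\to D\,,\qquad l_\chi\colon U'_\chi\otimes D\to D
\]
such that
\begin{enumerate}
\item the $r_g$ form a right action and the $l_\chi$ form a left action;
\item $r_g\circ(l_\chi\otimes1)=\chi(g)\,l_\chi\circ(1\otimes r_g)$;
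\item the maps $\bigoplus_gU_g\to D^\dagger\otimes D$ and $\bigoplus_\chi U'_\chi\to D\otimes{}^\dagger D$ adjoint to $r$ and $l$ are isomorphisms.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:duality}
(i) Let $A$ act faithfully on the dg category of matrix factorisations of $W$, and suppose that the equivariant category is equivalent, as a $\Z_2$-graded dg category, to that of a potential $W'$. Then the induction functor is represented by a duality defect, with $U'_\chi$ given by tensoring with $\chi$. Indeed, the forgetful functor is its two-sided adjoint, and the two composites are $\bigoplus_gg$ and $\bigoplus_\chi(-\otimes\chi)$.

(ii) If a Tambara-Yamagami category based on $A$ embeds into $\LG(W,W)$, then its non-invertible simple object is a duality defect for $A$.

(iii) The external product of duality defects for $A_1$ and $A_2$ is a duality defect for $A_1\times A_2$.
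\end{example}

\section{Deforming fusion categories of defects}\label{sec:deform}

In this section we use polynomials and allow non-isolated singularities. For $W\in k[t]/(t^m)[x]$ let $\cM_m(W)$ be the homotopy category of matrix factorisations of $W(x')-W(x)$ of arbitrary rank. It is monoidal with unit $\Delta$ by \cite[Section~4]{CM}, where no finiteness assumption is made.

\begin{theorem}\label{thm:deform}
Let $W_0\in k[x]$ be such that every even endomorphism of $\Delta$ is homotopic to multiplication by a polynomial. Let $\cC$ be a spherical fusion category and $F\colon\cC\to\cM_1(W_0)$ a linear monoidal functor. Suppose that $f\in k[x]$ is such that $f(x')-f(x)$ is null-homotopic on every $F(\rho)$. Then there is a series
\[
W_t=W_0+tf+t^2f_2+t^3f_3+\cdots
\]
such that $F$ lifts to a compatible system of monoidal functors $\cC\to\cM_m(W_t)$, $m\geq1$. If $W_0$, $F$ and $f$ are graded, and $t$ is given the degree making $W_0+tf$ homogeneous, then the lifts can be chosen graded.
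\end{theorem}

The hypothesis on $W_0$ holds whenever its critical points are isolated. The proof uses the averaging argument by which Etingof, Nikshych and Ostrik establish Ocneanu rigidity \cite[Theorem~2.27]{ENO}. We recall it in the form we need.

The \textsl{Davydov-Yetter complex} of $F$ has as $p$-cochains the natural families of endomorphisms $u_{\rho_1,\dots,\rho_p}$ of $F(\rho_1)\otimes\dots\otimes F(\rho_p)$, with differential
\[
(\delta u)_{\rho_1,\dots,\rho_{p+1}}=1\otimes u_{\rho_2,\dots,\rho_{p+1}}+\sum_{i=1}^p(-1)^iu_{\dots,\rho_i\otimes\rho_{i+1},\dots}+(-1)^{p+1}u_{\rho_1,\dots,\rho_p}\otimes1\,.
\]

\begin{lemma}\label{lem:DY}
This complex is exact in positive degrees. The same holds for odd endomorphisms, and for endomorphisms in a given tensor ideal.
\end{lemma}

\begin{proof}
The dualities of $\cC$ give right partial traces $\ptr_\sigma$ over $F(\sigma)$. Put
\[
(hu)_{\rho_1,\dots,\rho_{p-1}}=\frac1{\dim\cC}\sum_{\sigma\text{ simple}}\dim(\sigma)\ptr_\sigma(u_{\rho_1,\dots,\rho_{p-1},\sigma})\,.
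\]
Decomposing $\rho\otimes\sigma$ into simple objects and using the naturality of $u$ gives the handle slide identity
\[
\sum_\sigma\dim(\sigma)\ptr_\sigma(u_{\dots,\rho\otimes\sigma})=\sum_\sigma\dim(\sigma)\ptr_\sigma(u_{\dots,\sigma})\otimes1_{F(\rho)}\,.
\]
Hence $h\delta u=\delta hu+(-1)^{p+1}u$ for $p\geq1$. The operator $h$ preserves parities, gradings and tensor ideals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
Suppose that $F$ has been lifted to $\cM_m$, with objects $X_\rho$ and $X_1=\Delta$. Extend $W_t$ in any way modulo $t^{m+1}$, taking $W_0+tf$ if $m=1$. We lift in three steps.

\textsl{Objects.} Any lift of the differential of $X_\rho$ squares to $W_t(x')-W_t(x)+t^mo_\rho$, where $o_\rho$ is a closed even endomorphism of $F(\rho)$. The object lifts if and only if the class of $o_\rho$ vanishes. This class is natural for morphisms in $\cM_m$, and on a tensor product it is $o\otimes1+1\otimes o$. So $o$ is a $1$-cocycle. By Lemma~\ref{lem:DY} and the hypothesis on $W_0$, we have $o_\rho=p(x')-p(x)$ for one polynomial $p$ and all $\rho$. After adding $t^mp$ to $W_t$ all objects lift. For $m=1$ we have $o=0$, and no correction is needed.

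\textsl{Tensorators.} Let $\phi\colon X\to Y$ be a morphism in $\cM_m$ between objects that have been lifted. A lift of $\phi$ as a matrix satisfies $d\phi-\phi d=t^m\omega(\phi)$, and the odd class $\omega(\phi)$ is the obstruction to lifting $\phi$. It obeys the Leibniz rule for composition and for tensor products. Since the tensorators are associative in $\cM_m$, their obstructions form an odd $2$-cocycle. Adding $t^mu_\rho$ to the differential of $X_\rho$, with $u_\rho$ closed and odd, changes this cocycle by $\pm\delta u$. By Lemma~\ref{lem:DY} we can therefore make all tensorators lift.

\textsl{Associativity.} The lifted tensorators are associative up to an automorphism $1+v$, where $v$ lies in the kernel of $\cM_{m+1}\to\cM_m$. Elements of this kernel are represented by multiples of $t^m$. It is thus a tensor ideal in which all composites and tensor products of two elements vanish, so its Davydov-Yetter complex is defined, and Lemma~\ref{lem:DY} applies to it. By the pentagon identity $v$ is a $3$-cocycle. Writing it as a coboundary corrects the tensorators.

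The tensorator at $(1,1)$ remains a polynomial multiple of the unitor. It therefore always lifts, so $u_1=0$ and we keep $X_1=\Delta$. In the graded case all cocycles are homogeneous.
\end{proof}

\section{Cusp singularities}\label{sec:cusp}

Fix generators $a,b$ of a finite group $G$ and a multiple $n\geq4$ of its exponent.

\subsection{Defects for $xyz$}

The ring $S=k[x,y]/(xy)$ is $G$-graded with $x$ in degree $a$ and $y$ in degree $b$, whether or not $a$ and $b$ commute. For a representation $\rho$ of $G$ we thus have an $S$-bimodule $S_\rho=\rho\otimes S$, with the obvious right action and the left action
\[
x\cdot(v\otimes s)=av\otimes xs\,,\qquad y\cdot(v\otimes s)=bv\otimes ys\,.
\]
The functor $\rho\mapsto S_\rho$ is monoidal, and it is fully faithful with respect to bimodule maps of degree zero. We transport it to matrix factorisations by the Kn\"orrer equivalence of \cite{Is,Shi}, which we need in explicit form.

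On $\rho\otimes\bigwedge(\theta_1,\theta_2,\theta_3)\otimes k[x,y,z,x',y',z']$ consider the operators
\begin{gather*}
\kappa=ab-ba\,,\qquad\tau=ab\,\theta_2\theta_2^*+ba\,\theta_2^*\theta_2\,,\\
d=(x'-ax)\theta_1^*+(y'-by)\theta_2^*+xy\,\theta_3-\kappa\,\theta_1^*\theta_2^*\theta_3^*\,,\qquad
h=y'\theta_1+ax\,\theta_2+\tau\theta_3^*\,.
\end{gather*}
Let $X_\rho$ be this module with the odd operator
\begin{equation}\label{eq:Xrho}
d_\rho=d+z'h-z\theta_3^*\,.
\end{equation}
For the trivial representation it is $\Delta$.

\begin{lemma}\label{lem:Xrho}
$X_\rho$ is a matrix factorisation of $x'y'z'-xyz$, and $z'^n-z^n$ is null-homotopic on it. Up to shift, the complex $X_\rho/(z,z')$ is a free resolution of $S_\rho$ over $k[x,y,x',y']$.
\end{lemma}

\begin{proof}
Since $[x'-ax,y'-by]=\kappa xy$ we have $d^2=0$. The identities
\[
\theta_2^*\tau=ab\,\theta_2^*\,,\qquad\tau\theta_2^*=ba\,\theta_2^*\,,\qquad\theta_2\tau=ba\,\theta_2\,,\qquad\tau\theta_2=ab\,\theta_2
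\]
give $h^2=0$, and show that the anticommutators of $h$ with the four summands of $d$ are
\begin{align*}
&(x'-ax)y'-x[a,\tau]\theta_1^*\theta_3^*\,,&&ax(y'-by)+\kappa xy\,\theta_2^*\theta_2+\kappa y'\theta_2^*\theta_3^*\,,\\
&ab\,xy-\kappa xy\,\theta_2^*\theta_2\,,&&x[a,\tau]\theta_1^*\theta_3^*-\kappa y'\theta_2^*\theta_3^*\,.
\end{align*}
Their sum is $x'y'$. Together with $\{d,\theta_3^*\}=xy$ and $\{h,\theta_3^*\}=0$ this proves the first claim.

Next, $\{d_\rho,\theta_3\}=z'\tau-\kappa\theta_1^*\theta_2^*-z$. Hence $z^n$ is homotopic to
\[
(z'\tau-\kappa\theta_1^*\theta_2^*)^n=z'^n\tau^n-z'^{n-1}\sum_{i=0}^{n-1}(ba)^i\kappa(ab)^{n-1-i}\,\theta_1^*\theta_2^*\,.
\]
The sum telescopes to $(ab)^n-(ba)^n=0$, and $\tau^n=1$.

Finally, $xy$ is a nonzerodivisor, so the complex with differential $d$ is quasi-isomorphic to the Koszul complex of $x'-ax$ and $y'-by$ on $\rho\otimes S[x',y']$. There these two operators commute and form a regular sequence with quotient $S_\rho$.
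\end{proof}

We use two gradings. In the \textsl{internal} grading all variables have degree $2$, the $\theta_i^*$ have degree $1$, and $d_\rho$ has degree $3$. In the \textsl{cohomological} grading $z,z'$ have degree $2$, the other variables have degree $0$, and $\theta_1^*,\theta_2^*,\theta_3,d_\rho$ have degree $1$. Both are normalised on $X_\rho$ as they are on $\Delta$.

\begin{proposition}\label{prop:xyz}
The assignment $\rho\mapsto X_\rho$ is a graded monoidal functor $\Rep(G)\to\cM_1(xyz)$. For $f=x^n+y^n+z^n$ the element $f(x',y',z')-f(x,y,z)$ is null-homotopic on $X_\rho$. The space $\Hom^*(X_\rho,X_\sigma)$ vanishes in negative internal degree and equals $\Hom_G(\rho,\sigma)$ in internal degree zero.
\end{proposition}

\begin{proof}
Let $L$ be the factorisation $z\cdot xy$ of $xyz$, so that $\End^*(L)=S$. For a bigraded factorisation $Y$ of $x'y'z'-xyz$ which is bounded below, put $\Phi(Y)=\Hom^*(L,Y\otimes L)$. This is an $S$-bimodule, and up to a fixed shift it is the cohomology of $Y/(z,z')$. In particular $\Phi(X_\rho)=S_\rho$.

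Composition of morphisms makes $\Phi$ a lax monoidal functor. The map $\rho\otimes L\to X_\rho\otimes L$ given by $\rho\subset S_\rho$ is a quasi-isomorphism modulo $z'$, hence a homotopy equivalence by the graded Nakayama lemma. So $\Phi$ is strongly monoidal on tensor products of the $X_\rho$.

Suppose that $\Phi(Y)$ is concentrated in cohomological degree zero. Filter the complex of maps $X_\rho\to Y$ by powers of $(z,z')$; this filtration is finite in each internal degree. By Lemma~\ref{lem:Xrho} the associated graded complex has cohomology $\operatorname{Ext}^*_{k[x,y,x',y']}(S_\rho,\Phi(Y))[z,z']$. This lives in non-negative cohomological degrees, and the multiples of $z,z'$ live in degrees $\geq2$. Therefore $\Phi$ identifies homotopy classes $X_\rho\to Y$ of cohomological degree zero with bimodule maps $S_\rho\to\Phi(Y)$.

It follows that the isomorphisms $S_{\rho\otimes\sigma}\cong S_\rho\otimes_SS_\sigma$ lift uniquely to morphisms $X_{\rho\otimes\sigma}\to X_\rho\otimes X_\sigma$. These are associative by uniqueness and invertible by Nakayama's lemma. It also follows that $x'^n-x^n$ and $y'^n-y^n$ are null-homotopic, since they annihilate $S_\rho$.

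For the last claim we may assume by duality that $\rho$ is trivial. Then $\Hom^*(\Delta,X_\sigma)$ is the cohomology of a shift of $X_\sigma/(x'-x,y'-y,z'-z)$. This complex is generated in internal degrees $0,\dots,3$. Its part of internal degree zero is $\sigma\otimes\theta_1\theta_2\theta_3$, which has cohomological degree zero, so the claim follows from the above.
\end{proof}

\subsection{Passing to an isolated singularity}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
For $W_0=xyz$ the space $\End^*(\Delta)$ is the Koszul homology of $(yz,zx,xy)$. This ideal has height two, so the even part is $k[x,y,z]/(\partial W_0)$. We can thus apply Theorem~\ref{thm:deform} to Proposition~\ref{prop:xyz}. The parameter $t$ has negative internal degree $6-2n$, and $f_j$ is a form of degree $3+j(n-3)$.

In each internal degree the complexes of maps $X_\pi\to X_{\rho_1}\otimes\dots\otimes X_{\rho_p}$ over $k[t]/(t^m)$ are finite-dimensional. Their cohomology therefore commutes with the limit over $m$. In this limit we may set $t=1$. We obtain a power series $W$ as in \eqref{eq:cusp}, finite-rank factorisations $\widetilde X_\rho$, and associative maps $\widetilde X_{\rho\otimes\sigma}\to\widetilde X_\rho\otimes\widetilde X_\sigma$. These maps are isomorphisms. Indeed, a contraction of the cone at $t=0$ shows that the deformed cone has a null-homotopic endomorphism of the form $1+(\text{terms of positive degree})$, and this is invertible.

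Next we check that $W$ is a potential. Otherwise its critical locus contains an arc. By symmetry we may assume that $x,y,z$ vanish along it to orders $p\leq q\leq r$, with $p$ finite. The equation $x\partial_xW=0$ forces $p+q+r=np$. Then $p+q<np$, so $\partial_zW=0$ forces $p+q=(n-1)r$. This is impossible for $n\geq4$.

Finally, filter $\Hom^*(\widetilde X_\rho,\widetilde X_\sigma)$ by internal degree. The associated graded space is a subquotient of $\Hom^*(X_\rho,X_\sigma)$. Endomorphisms of positive filtration are nilpotent, because $\End^*(\widetilde X_\rho)$ is finite-dimensional and the filtration is separated. For irreducible $\rho\not\cong\sigma$, Proposition~\ref{prop:xyz} now shows that $\End^*(\widetilde X_\rho)$ is local and that there is no isomorphism $\widetilde X_\rho\to\widetilde X_\sigma$ of either parity. Here $\widetilde X_\rho\neq0$ because $\Delta$ is a summand of $\widetilde X_\rho\otimes\widetilde X_{\rho^*}$.
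\end{proof}

\begin{corollary}\label{cor:heis}
For every $m\geq2$ there is a duality defect for $\Z_m\times\Z_m$.
\end{corollary}

\begin{proof}
Let $G$ be the Heisenberg group of order $m^3$ and $\rho$ its Schr\"odinger representation. Then $\End_k(\rho)$ is a sum of distinct characters $U_g=k\,w_g$ with $g\in A=\Z_m\times\Z_m$, and the commutators of the $w_g$ define a perfect pairing on $A$. Evaluation gives a left action $U_g\otimes\rho\to\rho$, with tensorators given by composition. It also gives a right action $\rho\otimes U_g\to\rho$, with the opposite tensorators. After identifying $A$ with $\hA$ by the pairing, these data satisfy Definition~\ref{def:duality} inside $\Rep(G)$. Now apply Theorem~\ref{thm:rep}.
\end{proof}

\section{Invertible defects}\label{sec:invertible}

From here on $W\in(x)^3$. We write $J=J_W$ and $\m$ for its maximal ideal. In this auxiliary section we reduce group actions by defects to linear ones. Related results on recovering a hypersurface from its dg singularity category are in \cite{HK,Ka}. An ideal \textsl{kills} a factorisation if its elements act null-homotopically.

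\begin{lemma}\label{lem:killed}
Let $I$ be an ideal generated by a system of parameters in a power series ring $P$. Let $X,Y$ be indecomposable finite-rank factorisations of the same potential, both killed by $I$ and with differentials vanishing modulo $I$. Then $X\cong Y$ or $X\cong Y[1]$.
\end{lemma}

\begin{proof}
Let $K$ be the Koszul complex of the parameters. Since $I$ kills $X$, the factorisation $X\otimes K$ is a sum of copies of $X\oplus X[1]$. The map $X\otimes K\to X/IX$ induces isomorphisms on $\Hom^*(Z,-)$ for all $Z$ of finite rank, and $X/IX$ is a sum of copies of $P/I\oplus P/I[1]$ with zero differential. The same holds for $Y$. By the Yoneda lemma, suitable multiples of $X\oplus X[1]$ and $Y\oplus Y[1]$ are isomorphic. The claim follows from the Krull-Schmidt property.
\end{proof}

\begin{proposition}\label{prop:invertible}
Every invertible $U\in\LG(W,W)$ is isomorphic to $\Delta_\varphi$ or $\Delta_\varphi[1]$ for a coordinate change $\varphi$ preserving $W$. If $\varphi$ and $\psi$ agree on $J$, then $\Delta_\varphi\cong\Delta_\psi$.
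\end{proposition}

\begin{proof}
We take $U$ reduced, meaning that its differential vanishes at the origin. The left and right actions $J\to\End^*(U)$ are isomorphisms. Hence there is a coordinate change $\psi$ such that $I=(x'-\psi(x),\partial W(x))$ kills $U$.

Let $k^{\mathrm{st}}$ be the Koszul factorisation stabilising the residue field. It has total rank $2^n$, it is killed by the maximal ideal, and its endomorphism algebra is an exterior algebra. So $U\otimes k^{\mathrm{st}}\cong U/(x)$ is indecomposable and killed by the maximal ideal. By Lemma~\ref{lem:killed}, $U$ has total rank $2^n$.

Let $C$ be the endomorphism complex of $U$. Tensoring with the Koszul complex of $I$ shows that $C/IC$ has cohomology of dimension $2^{2n}\dim J$. This is the dimension of $C/IC$ itself, so its differential is zero. Applying it to the grading operator gives $d_U\equiv0$ modulo $I$.

Consequently $W(x')-W(x)\in I^2$, and so $W\circ\psi=W+\sum c_{ij}\,\partial_iW\partial_jW$ for some matrix $c$. By Taylor's formula, the equation $W(x+B\nabla W)=W(\psi(x))$ for a matrix $B$ follows from an equation $B+B^{T}Q(B)B=c$. The entries of $Q(B)$ lie in $(x)$ because $W\in(x)^3$, so this can be solved by iteration. Composing $\psi$ with the inverse of $x+B\nabla W$, we may assume that $\psi$ preserves $W$, without changing $I$. What we proved about $U$ also applies to $\Delta_\psi$, and Lemma~\ref{lem:killed} gives the first claim.

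The same lemma shows that $\Delta_\varphi\cong\Delta[i]$ for all $\varphi$ in the kernel of $\Aut(W)\to\Aut(J)$. This kernel consists of the exponentials of those derivations with coefficients in $(\partial W)\subset(x)^2$ which annihilate $W$. Each of its elements is therefore a square in it, so $i=0$.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $G$ be a finite group and $U_g$ invertible defects with $U_g\otimes U_h\cong U_{gh}$. In suitable coordinates there are a linear $G$-action preserving $W$ and a homomorphism $\varepsilon\colon G\to\Z_2$ with $U_g\cong\Delta_g[\varepsilon(g)]$. Any monoidal structure on $U$ is isomorphic to the standard one multiplied by a cocycle $\beta\in Z^2(G,k^\times)$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:invertible} gives $\varepsilon$ and a homomorphism from $G$ to the image of $\Aut(W)\to\Aut(J)$. The kernel of this map has a complete filtration whose quotients are $k$-vector spaces, so the homomorphism lifts to $\Aut(W)$. It is linearised by averaging. Two monoidal structures differ by a class in $H^2(G,J^\times)$, which equals $H^2(G,k^\times)$ since $1+\m$ is uniquely divisible.
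\end{proof}

In the same way $H^3(G,J^\times)=H^3(G,k^\times)$. Hence a pointed category $\Vect_G^\omega$ can embed into $\LG(W,W)$ only if its anomaly $\omega$ is trivial.

\section{Twisted sectors}\label{sec:twisted}

Let a finite abelian group $A$ act faithfully on $W$. By Corollary~\ref{cor:linear} we may assume that it acts diagonally. The tensorators make
\[
\bigoplus_{g\in A}\Hom^*(\Delta,U_g)
\]
an $A$-graded algebra with $J$ in degree zero, and $A$ acts on it by conjugation. We call the characters of this action \textsl{weights}. Let $\chi_i$ be the weight of $x_i$, and put
\[
N_g=\{i\mid\chi_i(g)\neq1\}\,,\qquad\nu_g=|N_g|\,.
\]
By faithfulness the $\chi_i$ generate $\hA$, and $\nu_g>0$ for $g\neq0$. The discrete torsion defines an alternating homomorphism $\alpha\colon A\to\hA$ by $\alpha(g)(h)=\beta(g,h)/\beta(h,g)$.

The additive structure of twisted sectors was determined in \cite{PV} and their products in \cite{Shk}; see also \cite{BTW}. We need only the following properties, for which we include a proof.

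\begin{proposition}\label{prop:twisted}
There are elements $\xi_g$ with the following properties.
\begin{enumerate}
\item $\Hom^*(\Delta,U_g)=J\xi_g=\xi_gJ$, and on either side the annihilator of $\xi_g$ in $J$ is $(x_i\mid i\in N_g)$.
\item $\xi_g\xi_h\in\m^s\xi_{g+h}$ for $s=\lceil(\nu_g+\nu_h-\nu_{g+h})/2\rceil$.
\item $\xi_g$ has weight $c(g)=\alpha(g)+\gamma$, where $\gamma$ depends only on $N_g$ and $\varepsilon(g)$, and $2\gamma$ only on $N_g$. In particular $c(g)-c(-g)=2\alpha(g)$.
\item $\xi_{-g}\xi_g\in J\det H^g$. Here $H^g$ is the matrix with entries $\int_0^1(\partial_i\partial_jW)(x(u))\,du$ for $i,j\in N_g$, and $x(u)$ arises from $x$ by multiplying the variables in $N_g$ by $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $N=N_g$. As $\Delta_g$ stabilises the graph of $g$, the space $\Hom^*(\Delta,\Delta_g)$ is computed by maps from $\Delta$ to the coordinate ring of this graph. These form the complex $k[\![x]\!]\otimes\bigwedge(\theta_1^*,\dots,\theta_n^*)$ with differential
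\[
\delta_++\delta_-=\sum_{i\in N}\lambda_ix_i\,\theta_i^*\wedge(-)+\sum_iw_i\,\iota_i\,.
\]
Here $\lambda_i\in k^\times$, the $\iota_i$ are contractions, $w_i\in(x)^2$, and $w_i\equiv\pm\partial_iW$ modulo $(x_N)$ for $i\notin N$.

On the subcomplex generated by the $\theta_i^*$ with $i\in N$, the differential $\delta_+$ is exact below the top degree. Starting from $z_0=\theta_N^*=\prod_{i\in N}\theta_i^*$ we can therefore solve $\delta_+z_{j+1}=-\delta_-z_j$, with $z_j$ of exterior degree $\nu_g-2j$, with coefficients in $(x)^j$, and of the same weight as $z_0$. The cycle $\xi_g=\sum_jz_j$ generates the cohomology $k[\![x]\!]/(x_N)$ of the subcomplex. Filtering by the remaining $\theta_i^*$ leaves the Koszul complex of the partial derivatives of $W|_{x_N=0}$. These form a regular sequence, because $\partial_iW\in(x_N)$ for $i\in N$. This proves (1). It also shows that any cycle is homologous to $\xi_g$ times its coefficient of $\theta_N^*$.

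For (2), give the variables degree $2$ and the $\theta_i^*$ degree $1$. Then all terms of $\xi_g$ have degree $\geq\nu_g$, and all terms of the differentials have degree $\geq3$. The formula of \cite[Section~4.2]{CM}, which lifts $\xi_g$ to a morphism of matrix factorisations, only multiplies by $\theta_i$ times difference quotients of the differential. These factors have degree $\geq0$. Hence all terms of $\xi_g\xi_h$ have degree $\geq\nu_g+\nu_h$, and we read off the coefficient of $\theta^*_{N_{g+h}}$.

For (3), the weight is the sum of $\alpha(g)$, the weight of $\theta_N^*$, and a Koszul sign depending only on $\nu_g$ and $\varepsilon(g)$.

For (4), note that $\partial_iW=\sum_{j\in N}H^g_{ij}x_j$ for $i\in N$. By (1), $\xi_{-g}\xi_g$ annihilates $(x_N)$ in $J$. Wiebe's lemma \cite{Wi} says that if two regular sequences are related by $f=Hf'$, then $(f):(f')=(f,\det H)$. So this annihilator is generated by $\det H^g$.
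\end{proof}

\section{Duality defects}\label{sec:duality}

Let $D\colon W\to W'$ be a duality defect for $A\neq0$. We describe the twisted sectors of both potentials after removing their quadratic parts, as in Section~\ref{subsec:LG}. Primes refer to $W'$.

\subsection{Defect fields}

Let $E=\End^*(D)$. By adjunction and Definition~\ref{def:duality}, the maps $u\mapsto r_g\circ(1\otimes u)$ and $v\mapsto l_\chi\circ(v\otimes1)$ identify $E$ with the algebra of twisted sectors of $W$, and also with that of $W'$. We write the resulting gradings as
\[
E=\bigoplus_{g\in A}E^g=\bigoplus_{\chi\in\hA}E_\chi\,,\qquad E^0=J\,,\qquad E_0=J'\,.
\]
The automorphism $e\mapsto r_h\circ(e\otimes1)\circ r_h^{-1}$ restricts on each $E^g$ to conjugation by $h$. By Definition~\ref{def:duality}(2) it is multiplication by $\chi(h)$ on $E_\chi$. Thus the two gradings are compatible, and $E_\chi$ is the space of weight $\chi$. Symmetrically, $\chi$ acts on $E^g$ by $\chi(g)^{-1}$. We put $B=J\cap J'$.

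By Proposition~\ref{prop:twisted}(2), the subspace $\m\oplus\bigoplus_{g\neq0}E^g$ is a nilpotent ideal. So $E$ is local and $E_\chi$ contains no unit for $\chi\neq0$. Therefore $U'$ is faithful too, and Proposition~\ref{prop:twisted} applies to it. It gives generators $\eta_\chi$ of $E_\chi$ over $J'$. We write $c'(\chi)\in A$ for the degree of $\eta_\chi$. Part (3) of the proposition holds for $c'$, with some homomorphism $\alpha'\colon\hA\to A$.

\begin{lemma}\label{lem:det}
Every $g\in A$ acts on the variables of $W$ with determinant $\pm1$. In particular $\nu_g=1$ implies $2g=0$. The same holds for $\hA$ and $W'$.
\end{lemma}

\begin{proof}
The socle of $J$ is spanned by the Hessian, which has weight $-2\sum_i\chi_i$. It lies in each of the ideals $(x_i)$, so it is annihilated by all $\xi_g$ with $g\neq0$. Hence it spans the one-dimensional socle of the local Frobenius algebra $E$. So does the socle of $J'$, which has weight zero.
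\end{proof}

\begin{lemma}\label{lem:variables}
Suppose that $\chi=\chi_i\neq0$. Then $c'(\chi)=0$, the variable $x_i$ is $\eta_\chi$ times a unit of $B$, and no other variable has weight $\chi$.
\end{lemma}

\begin{proof}
Let $e=c'(\chi)$ and write $x_i=\sigma\eta_\chi$ with $\sigma\in J'\cap E^{-e}$. Suppose that $e\neq0$. Then $\sigma=f_1\xi_{-e}$ and $\eta_\chi=\xi_ef_2$ with weight vectors $f_1,f_2\in J$, so $x_i\in f_1f_2\m^{\nu_e}$. As $x_i\notin\m^2$, we get $\nu_e=1$, and $f_1,f_2$ are units and hence of weight zero. Thus $c(-e)=0$ and $c(e)=\chi$. But $e=-e$ by Lemma~\ref{lem:det}, a contradiction.

So $e=0$ and $J\cap E_\chi=B\eta_\chi$, which implies the other claims.
\end{proof}

\subsection{Cubic terms}

Let $T\subset\hA$ be the set of nonzero weights of the variables of $W$. By Lemma~\ref{lem:variables} we can label the non-invariant variables as $x_\chi$ with $\chi\in T$, and take $\eta_\chi=x_\chi$. Let $(t)\subset J$ be the ideal generated by the invariant variables, and let $\overline W$ be the cubic part of $W$ with these variables set to zero. Put
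\[
\fa=(t)\m+\m^3\,.
\]
For $w\neq0$, the part of weight $w$ in $\m^2/\fa$ is spanned by the monomials $x_\chi x_\psi$ with $\chi+\psi=w$. These are subject to the single relation $\partial\overline W/\partial x_{-w}$ if $-w\in T$, and to no relation otherwise.

We call $\chi,\psi\in T$ \textsl{linked} if some variable of $W'$ is moved by both. Each $\chi\in T$ is linked with itself.

\begin{lemma}\label{lem:products}
Let $\chi,\psi\in T$ be linked, with $w=\chi+\psi\neq0$ and $x_\chi x_\psi\notin\fa$. Put $e=c'(w)$. Then
\[
\nu_e=2\,,\qquad w=2\alpha(e)\,,\qquad x_\chi x_\psi\in k^\times\det H^e+\fa\,,\qquad\nu'_\chi+\nu'_\psi-\nu'_w\leq2\,.
\]
\end{lemma}

\begin{proof}
We have $x_\chi x_\psi=\sigma\eta_w$ with $\sigma\in\m'^s\cap E^{-e}$ and $s=\lceil(\nu'_\chi+\nu'_\psi-\nu'_w)/2\rceil$. Since $\chi$ and $\psi$ are linked, $s\geq1$. If $e=0$, then $\sigma\in B\cap\m\subset(t)+\m^2$ and $\eta_w\in\m$, so the product lies in $\fa$. Hence $e\neq0$. Write $\sigma=f_1\xi_{-e}$ and $\eta_w=\xi_ef_2$ with weight vectors $f_1,f_2\in J$.

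We claim that $\xi_{-e}\xi_e\in(t)+\m^2$. This is clear if $\nu_e\geq2$. If $\nu_e=1$ then $e=-e$, and the claim is clear unless the weight $2c$ of $\xi_e^2$ lies in $T$, where $c=c(e)$. In that case $c\neq0$ and $\xi_e\in J'\eta_c$, so $\xi_e^2\in\m'\eta_{2c}=\m'x_{2c}$. Taking components in $E^0$ gives $\xi_e^2\in\m^2$.

By the claim, $f_1$ and $f_2$ must be units. Thus $c(e)=w$ and $c(-e)=0$, so $w=2\alpha(e)$. In particular $2e\neq0$, and $\nu_e\geq2$ by Lemma~\ref{lem:det}. As the product is not in $\m^3$ we get $\nu_e=2$. The third assertion now follows from Proposition~\ref{prop:twisted}(4).

It remains to show that $\sigma\notin\m'^2$. The algebra $E/\m E$ has basis $\{\xi_g\}$, and in it $\xi_g\xi_h=0$ unless $\nu_{g+h}=\nu_g+\nu_h$. If $\sigma\in\m'^2$, then $-e=g+h$ with $\nu_g=\nu_h=1$. Lemma~\ref{lem:det} then gives $2e=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:squares}
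Let $\chi\in T$ with $2\chi\neq0$ and $3\chi\neq0$. Then $x_\chi^2\notin\fa$. If moreover $6\chi\neq0$, then $-2\chi\notin T$.
\end{proposition}

\begin{proof}
\textsl{Step 1: if $x_\chi^2\notin\fa$ and $-2\chi\in T$, then $6\chi=0$.} Put $e=c'(2\chi)$. Lemma~\ref{lem:products} gives $2\nu'_\chi-\nu'_{2\chi}\leq2$. We have $N'_{2\chi}\subset N'_\chi$, and $\nu'_{2\chi}\geq2$ because $2\chi$ acts nontrivially with determinant one. So $N'_{2\chi}=N'_\chi$. Since $c'(\chi)=c'(-2\chi)=0$, Proposition~\ref{prop:twisted}(3) gives
\[
2e=2c'(2\chi)-2c'(\chi)=2\alpha'(\chi)\,,\qquad e=c'(2\chi)-c'(-2\chi)=4\alpha'(\chi)\,.
\]
Hence $3e=0$ and $6\chi=2\alpha(3e)=0$.

\textsl{Step 2: if $x_\chi^2\in\fa$, then $\chi$ has order $4$.} In this case $\psi=-2\chi$ lies in $T$ and $\partial\overline W/\partial x_\psi$ is a nonzero multiple of $x_\chi^2$. Thus $\psi\neq\chi$, and $x_\chi^2x_\psi$ is the only monomial of $\overline W$ containing $x_\psi$.

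Let $\phi\in T\setminus\{\chi,-\psi\}$ be linked with $\psi$. The monomial $x_\phi x_\psi$ occurs in no partial derivative of $\overline W$, so it is not in $\fa$. By Lemma~\ref{lem:products} it occurs in the quadratic part of $H^e_{ii}H^e_{jj}-(H^e_{ij})^2$ for some $e$ with $N_e=\{i,j\}$. A non-invariant variable occurs linearly in $H^e_{ij}$ only if its product with $x_ix_j$ is a monomial of $\overline W$. So $x_\psi$ can occur only in the diagonal entry belonging to $x_\chi$, and $x_\phi$ occurs in the other diagonal entry. We have shown:
\begin{equation}\label{eq:half}
x_\lambda^2x_\phi\text{ is a monomial of $\overline W$ for some }\lambda\in T\setminus\{\chi\}\,.
\end{equation}
This is false for $\phi=\psi$. Since $\psi$ is linked with itself, we must have $\psi=-\psi$.

\textsl{Step 3: $x_\chi^2\in\fa$ is impossible.} We keep the notation of Step 2. Choose a variable of $W'$ moved by $\psi$, and let $g\in A$ be its degree. Then $\chi(g)^2=-1$. By Lemma~\ref{lem:det} we have $\prod_{\phi\in T}\phi(g)^2=1$, so there is $\phi\in T\setminus\{\chi\}$ for which $\phi(g)^2$ has even order. This $\phi$ is linked with $\psi$, and its order is divisible by $4$, so $\phi\neq-\psi$. By \eqref{eq:half} we have $\phi=-2\lambda$ for some $\lambda\in T$, whose order is then divisible by $8$. Step 1 applied to $\lambda$ gives $x_\lambda^2\in\fa$, and Step 2 applied to $\lambda$ gives a contradiction.

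The second assertion of the proposition now follows from Step 1.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textsl{Necessity in (1).} By Proposition~\ref{prop:squares} and Lemma~\ref{lem:products}, every $\chi\in T$ satisfies $3\chi=0$ or $2\chi\in2\alpha(A)$. As $T$ generates $\hA$, it follows that
\[
\hA=\alpha(A)+\{\chi\mid6\chi=0\}\,.
\]
Taking annihilators in $A$ gives $\ker\alpha\cap6A=0$. So $\ker\alpha$ embeds into the semisimple $\Z_6$-module $A/6A$. It is therefore annihilated by $6$ and is a direct summand of $A$. On a complement $\alpha$ is a nondegenerate alternating form, so this complement is isomorphic to $H_0\times H_0$ for some $H_0$. Pairing off the cyclic factors of $\ker\alpha$ yields $A\cong H\times H\times\Z_N$ with $N\mid6$.

\textsl{Necessity in (2).} Let $W$ be quasi-homogeneous. We first choose compatible coordinates, following the argument of \cite{Sa}. We have $W\in(\partial W)$, also after removing the quadratic part. By averaging there is an $A$-invariant derivation $v$ with $v(W)=W$. It vanishes at the origin because the critical point is isolated. Replacing $v$ by its semisimple part, we can choose coordinates in which both $A$ and $v$ are diagonal, say $v(x_i)=q_ix_i$.

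Since the $x_i$-axis is not critical, $W$ contains a monomial $x_i^{m_i}x_{j(i)}$, and $m_i\geq2$. The equations $q_i=(1-q_{j(i)})/m_i$ exhibit $(q_i)$ as the fixed point of a contraction which maps $[0,\frac12]^n$ into $(0,\frac12]^n$. Hence all $q_i$ are positive. If $\chi\in T$ and $6\chi\neq0$, then no monomial $x_\chi^2x_j$ is invariant, by Proposition~\ref{prop:squares}. So $m_\chi\geq3$, and
\begin{equation}\label{eq:third}
q_\chi<\tfrac13\qquad\text{for all $\chi\in T$ with }6\chi\neq0\,.
\end{equation}

Suppose that $6A\neq0$. Then there is such a $\chi$, and we apply Lemma~\ref{lem:products} to $x_\chi^2$. Let $x_\phi,x_\psi$ be the two variables moved by $e=c'(2\chi)$. From $6\chi=\alpha(6e)$ we get $6e\neq0$. As $6e$ has determinant one it moves both variables, so $6\phi\neq0$ and $6\psi\neq0$. Comparing the $v$-degrees of $x_\chi^2$ and $\det H^e$ gives $q_\chi+q_\phi+q_\psi=1$. This contradicts \eqref{eq:third}.

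\textsl{Existence.} By Example~\ref{ex:duality}(iii) and Corollary~\ref{cor:heis}, it remains to give quasi-homogeneous examples for $\Z_2$ and $\Z_3$. These are known, see \cite[Section~5]{Io}. For a finite subgroup of $\mathrm{SL}_2(k)$ and an invariant polynomial, the Fourier-Mukai transform of the McKay correspondence identifies equivariant matrix factorisations with matrix factorisations of the pullback to the minimal resolution \cite{QV,BP}.

For $x^4+y^2$ and $\Z_2$, the pullback is $u^2+uv^2$ in one toric chart and $u+u^2v^4$ in the other. For $x^3+y^3$ and $\Z_3$, it is $u^2v+uv^2$ in the middle chart and $u+u^2v^3$ in the two outer ones. In both cases the resolution contains a single critical point, which is quasi-homogeneous. After idempotent completion the category is that of the formal germ at this point \cite{Dy}, so Example~\ref{ex:duality}(i) applies.
\end{proof}

\end{document}
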